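\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\title[Desingularization up to isomorphism]{Desingularization of graph
$\boldsymbol{C^*}$-algebras up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Drinen and Tomforde realized the $C^*$-algebra of every countable graph as a
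full corner in the $C^*$-algebra of a row-finite graph with no sinks. We
determine exactly when this can be improved to an isomorphism. If every singular
vertex can be reached from infinitely many vertices, then the graph and its
desingularization have isomorphic $C^*$-algebras; if not, then no row-finite
graph without sinks has the same $C^*$-algebra. We then solve the same problem
for every separable $C^*$-algebra that is Morita equivalent to a graph algebra.
Such an algebra comes from a row-finite graph with no sinks if and only if it
has an approximate unit of projections and, whenever its quotient by an ideal
generated by projections is unital, the quotient is a Cuntz-Krieger algebra and
the ideal is locally finitely generated.
\end{abstract}

\maketitle

%------------------------------------------------------------------------
\section{Introduction}
\label{sec-intro}
%------------------------------------------------------------------------

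In 1980 Cuntz and Krieger attached a $C^*$-algebra to a finite
$\{0,1\}$-matrix \cite{ck}. Their construction was later extended to infinite
directed graphs, and the first theory of these graph algebras
\cite{kprr,kpr} was developed for graphs in which each vertex emits a finite,
nonzero number of edges. We shall call such graphs \emph{regular}. The finite
regular graphs give exactly the Cuntz-Krieger algebras. Sinks were
admitted in \cite{bprs}, and vertices emitting infinitely many edges in
\cite{flr}. These two kinds of vertices are called singular.

Drinen and Tomforde showed that singular vertices can be removed at the cost of
a Morita equivalence. By adding a tail at each singular vertex of a graph $E$
they obtained a regular graph $F$, called a desingularization of $E$, and they
proved that $C^*(E)$ is a full corner of $C^*(F)$ \cite[Theorem~2.11]{dt}. Their
theorem has since been carried over to Leavitt path algebras \cite{aap,abr}, and
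ultragraph algebras and Exel-Laca algebras are now also known to be Morita
equivalent to the algebras of regular graphs \cite{kmst}.

Morita equivalence loses information, such as the scale of the $K_0$-group, and
so one would like to know when desingularization can be done up to isomorphism.
This is not always possible: $\mathcal{O}_\infty$ is not the algebra of a
regular graph. The answer is known in three cases. A stable algebra that is
Morita equivalent to a graph algebra is the algebra of a regular graph, by
\cite{dt} and \cite{tom}. Katsura, Sims, and Tomforde proved that an AF-algebra
comes from a regular graph if and only if it has no unital quotients \cite{kst}.
Arklint and Ruiz proved that a unital graph algebra is a Cuntz-Krieger algebra
if and only if its two $K$-groups have the same rank, and that a unital algebra
stably isomorphic to a Cuntz-Krieger algebra is itself one \cite{ar}. For the
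related problem in which singular vertices are allowed, Arklint, Gabe, and Ruiz
treated the algebras stably isomorphic to a unital graph algebra \cite{agr}.

In this paper we answer the question in general. We make no assumption of
stability, unitality, or real rank, and there may be infinitely many ideals.

Section~\ref{sec-iso} deals with graph algebras themselves. If each singular
vertex of $E$ can be reached from infinitely many vertices, then
$C^*(E) \cong C^*(F)$ for every desingularization $F$, by an explicit
isomorphism that preserves the diagonal. If some singular vertex can be reached
from only finitely many vertices, then $C^*(E)$ is not the algebra of any
regular graph (Theorem~\ref{thm-graph}). The proofs in this section are short.

Most of our work goes into the same question for an arbitrary separable
$C^*$-algebra $A$ that is Morita equivalent to a graph algebra. We prove in
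Theorem~\ref{thm-main} that $A$ is the algebra of a regular graph if and only if
it has an approximate unit of projections and, for every proper ideal $I$ that
is generated by projections and has $A/I$ unital,
\begin{itemize}
\item $A/I$ is a Cuntz-Krieger algebra, and
\item $I \cap \overline{ApA}$ is generated by finitely many projections, for
each projection $p \in A$.
\end{itemize}
The first condition may be replaced by one involving only ideals and $K$-theory.
The second does not appear in any of the cases known before, and we show by
example that it is needed.

The difficulty is that a unital quotient of $A$ may be presented by an infinite
graph, whereas in the graph we are looking for it must be presented by a finite
one. In Section~\ref{sec-replace} we show how to replace infinite strongly
connected components by finite ones without disturbing the way in which they are
attached to the rest of the graph. This may have to be done along an infinite
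descending chain of components, so we also arrange that the replacements
converge. In Section~\ref{sec-main} we fit the vertex projections of the
resulting graph inside $A$ and prove the main theorem.

Several of our ideas come from earlier work. The role of vertices that can be
reached from infinitely many others is familiar from the stability criterion of
\cite{tom}. Presenting an algebra by a list of vertex projections is the method
of \cite{ar,agr}, and Proposition~\ref{prop-fit} extends the Bratteli diagram
argument of \cite{kst} by means of a contraction of the kind studied in
\cite{cg}. Describing an extension by the edges that leave a subgraph, and
comparing such extensions by an absorption theorem, goes back to \cite{rtw,et}.
The idea of building a graph so as to realize a given extension appears in
\cite{ektw} and in the preprint \cite{bent}.

%------------------------------------------------------------------------
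\section{Isomorphism with the desingularized graph}
\label{sec-iso}
%------------------------------------------------------------------------

We use the conventions of \cite{dt}. Graphs are countable, and $C^*(F)$ is
generated by a universal Cuntz-Krieger family $\{t_f, q_v\}$ with
$t_f^*t_f = q_{r(f)}$ and $t_ft_f^* \leq q_{s(f)}$. For the graph $E$ we write
$\{s_f,p_v\}$ instead. The \emph{diagonal} $\D(F)$ is the closed span of the
projections $t_\mu t_\mu^*$. For $X \subseteq F^0$ we let $q_X$ be the multiplier
projection $\sum_{v \in X} q_v$. Ideals are closed and two-sided, and $\gen{p}$
is the ideal generated by $p$.

We write $v \geq w$ if there is a path, possibly of length zero, from $v$ to
$w$. In that case $v$ is an \emph{ancestor} of $w$ and $w$ is a
\emph{descendant} of $v$. A \emph{loop} is a closed path of positive length. A
\emph{component} is a class of mutually reachable vertices that contains a loop,
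and we regard it as a graph with all the edges between its vertices. A component
is a \emph{circle} if it consists of a single simple loop. An \emph{exit vertex}
of a component $C$ is a vertex outside $C$ that receives an edge from $C$.

If $K_*(A)$ is finitely generated we put
$\chi(A) := \rank K_0(A) - \rank K_1(A)$, and we say that $A$ is \emph{balanced}
if $K_*(A)$ is finitely generated and $\chi(A)=0$. By the six-term sequence, if
two of the algebras in an extension are balanced then so is the third.

We shall need the following facts. In the first three, $F$ is row-finite.

\begin{itemize}
\item[(F1)] The gauge-invariant ideals of $C^*(F)$ correspond bijectively to the
saturated hereditary sets $K$, where $I_K$ is generated by
$\{q_v \,|\, v \in K\}$, and $C^*(F)/I_K = C^*(F \setminus K)$. If $H$ is
hereditary, then $q_HC^*(F)q_H$ is the algebra $C^*(H)$ of the subgraph on $H$,
and it generates the ideal belonging to the saturation of $H$
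\cite[Theorem~4.1]{bprs}.
\item[(F2)] Every projection in $M_\infty(C^*(F))$ is equivalent to a finite
direct sum of vertex projections \cite[Theorems~3.5 and~7.1]{amp}.
\item[(F3)] A Cuntz-Krieger $F$-family is faithful (that is, it defines an
injective homomorphism on $C^*(F)$) if its vertex projections are nonzero and,
for each simple loop without exits, the spectrum of the corresponding partial
isometry contains the unit circle. The universal family has these properties
\cite[Theorem~1.2]{sz}.
\item[(F4)] If $F$ is regular with vertex matrix $A_F$, then $K_0(C^*(F))$ and
$K_1(C^*(F))$ are the cokernel and kernel of $A_F^t - 1$ on
$\bigoplus_{F^0}\Z$, and $K_0$ is generated by the $[q_v]$. If $E$ is any graph
with finitely many vertices, then $\chi(C^*(E))$ is the number of singular
vertices \cite[Theorem~3.1]{dt2}.
\item[(F5)] If $C$ is a row-finite component that is not a circle, then $C^*(C)$
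is a Kirchberg algebra satisfying the UCT \cite{kprr,bprs}. A graph without
loops has an AF-algebra \cite{kpr}.
\end{itemize}

We record three consequences. First, the gauge action moves each projection
along a homotopy, so an ideal generated by projections is gauge-invariant.
Second, saturating a hereditary set never adds a vertex that lies on a loop.
Hence for $c$ on a loop we have
\begin{equation}
\label{eq-reach}
q_c \in \gen{q_w} \quad \Longleftrightarrow \quad w \geq c.
\end{equation}
Third, $I_K \cap \gen{q_w}$ is generated by $q_wI_Kq_w$, which is the closed span
of the $t_\alpha t_\beta^*$ with $s(\alpha)=s(\beta)=w$ and
$r(\alpha) = r(\beta) \in K$. Therefore
\begin{equation}
\label{eq-meet}
I_K \cap \gen{q_w} = \gen{\, q_{r(\mu)} \,|\, s(\mu)=w \text{ and $\mu$ first
meets $K$ at $r(\mu)$} \,}.
\end{equation}

\begin{lem}
\label{lem-shift}
Let $F$ be a graph and let $X \subseteq F^0$. Suppose that every vertex outside
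$X$ has infinitely many ancestors in $X$. Then there is an isometry
$U \in M(C^*(F))$ with $UU^* = q_X$ and $U\D(F)U^* = q_X\D(F)$.
\end{lem}

\begin{proof}
Enumerate the pairs $(y,j)$ with $y \notin X$ and $j \geq 1$. For each pair in
turn choose a path $\mu(y,j)$ that ends at $y$ and starts at a vertex of $X$ not
used before. Put $\mu(y,0) := y$. The projections
$d_{y,j} := t_{\mu(y,j)}t_{\mu(y,j)}^*$ lie under distinct vertex projections.
Define
$$
U := 1 - \sum_{y \notin X} \sum_{j \geq 0} d_{y,j}
+ \sum_{y \notin X} \sum_{j \geq 0} t_{\mu(y,j+1)}t_{\mu(y,j)}^* .
$$
The partial sums of each double series are contractions, and multiplying by a
vertex projection on either side kills all but at most one term. Thus both
series converge strictly. We have $U^*U=1$ and
$UU^* = 1 - \sum_y d_{y,0} = q_X$. Moreover, $U$ is a strict sum of normalizers
of $\D(F)$ with orthogonal initial projections and orthogonal final projections.
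Hence $U\D(F)U^*$ and $U^*\D(F)U$ lie in $\D(F)$, which gives the last claim.
\end{proof}

\begin{thm}
\label{thm-graph}
Let $E$ be a graph and let $F$ be any desingularization of $E$. The following
are equivalent:
\begin{itemize}
\item[(1)] every singular vertex of $E$ has infinitely many ancestors;
\item[(2)] there is an isomorphism of $C^*(E)$ onto $C^*(F)$ that carries
$\D(E)$ onto $\D(F)$;
\item[(3)] $C^*(E)$ is isomorphic to the $C^*$-algebra of some regular graph.
\end{itemize}
Moreover, $C^*(E)$ is isomorphic to the $C^*$-algebra of some row-finite graph
if and only if every infinite emitter of $E$ has infinitely many ancestors.
\end{thm}

\begin{proof}
By \cite[Theorem~2.11]{dt} we may identify $C^*(E)$ with
$q_{E^0}C^*(F)q_{E^0}$. If $e_1e_2\ldots$ is the tail at a singular vertex $v$,
and $g_1,g_2,\ldots$ are the edges that $v$ emits in $E$, then
$$
t_{e_1 \ldots e_n}t_{e_1 \ldots e_n}^* = p_v - \sum_{j \leq n} s_{g_j}s_{g_j}^*,
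$$
the sum being empty for a sink. So $\D(E)$ is identified with $q_{E^0}\D(F)$.
Every ancestor of $v$ in $E$ is an ancestor in $F$ of each vertex on the tail at
$v$. Thus Lemma~\ref{lem-shift} with $X=E^0$ shows that (1) implies (2).
Clearly (2) implies (3).

Suppose next that every infinite emitter has infinitely many ancestors, and let
$F'$ be the row-finite graph obtained by adding tails at the infinite emitters
only. Then $F$ is a desingularization of both $E$ and $F'$. Hence
$C^*(E) = q_{E^0}C^*(F')q_{E^0}$, and Lemma~\ref{lem-shift} gives
$C^*(E) \cong C^*(F')$.

For the two remaining implications, let $v$ be a singular vertex whose set
$\lambda$ of ancestors is finite, and suppose that
$\psi : C^*(E) \to C^*(G)$ is an isomorphism with $G$ row-finite. We show that
$G$ has a sink and that $v$ is not an infinite emitter.

The set $H := E^0 \setminus \lambda$ is hereditary, and it is saturated because
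$v$ is singular. Let $I$ be the ideal generated by $\{p_w \,|\, w \in H\}$. By
\cite[Proposition~3.4]{bhrs}, $C^*(E)/I$ is the algebra of a graph with finitely
many vertices. These are the vertices of $\lambda$, together with one new sink
for each infinite emitter that emits a finite, nonzero number of edges into
$\lambda$. Either $v$ is singular in this graph or it gives rise to a new sink.
So $C^*(E)/I$ is unital and $\chi(C^*(E)/I)>0$.

Since $I$ is generated by projections, $\psi(I) = I_K$ for a saturated
hereditary $K \subseteq G^0$. The graph $G \setminus K$ is finite, and by (F4)
it has a sink $w$. Because $K$ is saturated, $w$ is a sink of $G$. This proves
that (3) implies (1).

Now $q := \psi^{-1}(q_w)$ lies outside $I$ and satisfies $qC^*(E)q = \C q$. Thus
$\gen{q}$ is a gauge-invariant ideal isomorphic to an algebra of compact
operators. By \cite[Theorem~3.6]{bhrs} it is generated by vertex projections and
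by projections $p_z - \sum_{f \in S} s_fs_f^*$, where $z$ is an infinite emitter
and $S \subseteq s^{-1}(z)$ is finite. A projection of the second kind dominates
infinitely many orthogonal nonzero projections, so it cannot lie in $\gen{q}$.
Since $\gen{q} \not\subseteq I$, it follows that $\gen{q}$ contains $p_z$ for
some $z \in \lambda$, and hence contains $p_v$. Therefore $v$ is not an infinite
emitter.
\end{proof}

\begin{ex}
Let $E$ have a vertex $v$ emitting infinitely many edges to itself, and vertices
$w_n$ each of which emits two edges to itself and one edge to $v$. If there are
infinitely many $w_n$, then $C^*(E) \cong C^*(F)$ for every desingularization
$F$, although $C^*(E)$ has $\mathcal{O}_2$ as a quotient and so is not stable.
If there are finitely many $w_n$, then $C^*(E)$ is not the algebra of any
row-finite graph.
\end{ex}

%------------------------------------------------------------------------
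\section{Replacing infinite components}
\label{sec-replace}
%------------------------------------------------------------------------

\begin{defn}
An infinite component $C$ of a row-finite graph is \emph{replaceable} if
$C^*(C)$ is balanced and there is a finite set $W$ of exit vertices of $C$ such
that $q_w \in \gen{q_W}$ for every exit vertex $w$ of $C$.
\end{defn}

Our aim is Proposition~\ref{prop-replace}, which makes any collection of
replaceable components finite. Lemma~\ref{lem-sources} is a general device for
enlarging a graph. Lemmas~\ref{lem-absorb} and~\ref{lem-top} treat a component
that receives no edges from outside. Lemma~\ref{lem-surgery} treats an arbitrary
component, and it lets us keep a prescribed finite set of generators.

\begin{lem}
\label{lem-sources}
Let $B$ be a $C^*$-algebra and let $P \in M(B)$ be a full projection with
$PBP = C^*(F)$, where $F$ is row-finite. Suppose that $1-P$ is the strict sum of
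countably many orthogonal nonzero projections $a_j \in B$. Then $B = C^*(F^+)$,
where $F^+$ is obtained from $F$ by adding for each $j$ a vertex with projection
$a_j$. Each new vertex receives no edges and emits a finite, nonzero number of
edges into $F^0$.
\end{lem}

\begin{proof}
Since $P$ is full, $a_j$ is equivalent to a projection in $M_\infty(PBP)$. By
(F2) there are vertices $w_1,\ldots,w_m$ and elements $b_1,\ldots,b_m \in B$
with $b_l^*b_l = q_{w_l}$ and $\sum_l b_lb_l^* = a_j$. Take the $b_l$ as the
partial isometries of the new edges. The loops and their exits are unchanged, so
the enlarged family is faithful by (F3). It generates $B$ because
$a_jb = \sum_l b_l(b_l^*b)$ with $b_l^*b \in PB$.
\end{proof}

We now recall what we need about extensions. Let $0 \to J \to \E \to Q \to 0$ be
an extension of separable $C^*$-algebras with $J$ stable and $Q$ nuclear. It is
\emph{purely large} if $\overline{aJa^*}$ contains a stable subalgebra that is
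full in $J$, for each $a \in \E \setminus J$. By the theorem of Elliott and
Kucerovsky \cite{ek}, in the form given by Gabe \cite[Corollary~2.4]{gabe}, the
extension is absorbing if and only if it is purely large and absorbs the zero
extension. Two absorbing extensions with the same class in $KK^1(Q,J)$ are
conjugate by a unitary in $M(J)$ \cite[\S15.12 and \S17.6]{black}.

For a Hilbert module $N$ we write $\K(N)$ for the compact operators and
$N^\infty$ for the countably infinite direct sum of copies of $N$.

\begin{lem}
\label{lem-absorb}
Let $F$ be a row-finite graph whose vertex set is the disjoint union of a
hereditary set $H$ and a component $C$ that is not a circle. Let $W$ be a
nonempty finite set of exit vertices of $C$ such that $q_w \in \gen{q_W}$ for
every exit vertex $w$. Put $B := C^*(F)$, $I := I_H$, $D := q_HBq_H$, and
$N := (q_WD)^\infty$. Let $p = q_X$ for a nonempty finite set $X \subseteq C$.
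\begin{itemize}
\item[(a)] The Hilbert $D$-module $pBq_H$ is isomorphic to $N$. Left
multiplication represents $pBp$ faithfully on this module and carries $pIp$ onto
$\K(N)$.
\item[(b)] Let $pBp$ act on $N \oplus N$ through the first summand. Then
$\E := pBp + \K(N \oplus N)$ is an absorbing extension of $pBp/pIp$ by
$\K(N \oplus N)$, and $p$ is full in $\E$.
\end{itemize}
\end{lem}

\begin{proof}
We have $pBq_H = \bigoplus_\nu t_\nu D$, where $\nu$ runs over the paths that
start in $X$ and whose last edge leaves $C$. Here
$t_\nu D \cong q_{r(\nu)}D$, and each exit vertex is the range of infinitely
many such paths. Thus $pBq_H$ is isomorphic to
$N_1 := \bigoplus_w (q_wD)^\infty$, where $w$ runs over the exit vertices. Now
$N$ is a direct summand of $N_1$. Each $q_wD$ is a direct summand of $N$ by
hypothesis, so $N_1$ is a direct summand of $N^\infty \cong N$. Since also
$N_1^\infty \cong N_1$, we get $N_1 \cong N_1 \oplus N \cong N$.

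The ideal $pIp$ is the closed span of $pBq_HBp$, so it is carried isomorphically
onto $\K(N)$. If the representation of $pBp$ had a nonzero kernel, that kernel
would map onto the simple algebra $pBp/pIp$, and the identity of $N$ would be
compact. This is impossible, and (a) follows.

Write $J := \K(N \oplus N)$, and fix $v \in X$. By (a) applied to $q_v$, the
corner $q_vJq_v$ is the algebra of compact operators on a copy of $N$. It is
therefore stable and full in $J$. As $p$ maps to the unit of $\E/J$, it is full
in $\E$. The extension absorbs the zero extension by construction, so we need
only show that it is purely large.

Let $a \in \E \setminus J$. Since $\E/J$ is purely infinite and simple, there is
$y \in pBp$ with $y^*a^*ay = q_v + k$ for some $k \in J$. Let $\mu$ run through
loops based at $v$ whose lengths tend to infinity. These lie in $C$, so
$t_\mu^*t_\nu = 0$ for $\nu$ as above once $|\mu| \geq |\nu|$. Hence
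$t_\mu^* \to 0$ pointwise on $N \oplus N$, and $\|t_\mu^*k\| \to 0$. For a long
enough $\mu$, the element $z := ayt_\mu$ has $z^*z$ invertible in $q_v\E q_v$.
Then $b := z(z^*z)^{-1/2}$ lies in $a\E$ and satisfies $b^*b = q_v$. Thus
$bJb^*$ is a subalgebra of $\overline{aJa^*}$ that is isomorphic to $q_vJq_v$
and generates the same ideal.
\end{proof}

\begin{lem}
\label{lem-top}
Let $F$ be a row-finite graph whose vertex set is the disjoint union of a
hereditary set $H$ and a replaceable component $C$. Then there exist
\begin{itemize}
\item a row-finite graph $F'$ whose vertex set is the disjoint union of $H$ and
a finite component $C'$ that is not a circle, and in which the vertices of $H$
emit the same edges as in $F$;
\item a projection $e \in C^*(F)$, orthogonal to $q_H$, such that $e+q_H$ is
full; and
\item an isomorphism $C^*(F') \to (e+q_H)C^*(F)(e+q_H)$ that is the identity on
$C^*(H)$.
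\end{itemize}
\end{lem}

\begin{proof}
Let $B$, $I$, and $D$ be as in Lemma~\ref{lem-absorb}, and fix $c \in C$. The
algebra $Q := q_cBq_c/q_cIq_c$ is a unital corner of $C^*(C)$. It is thus a
balanced UCT Kirchberg algebra with free $K_1$-group. Every finitely generated
abelian group with a distinguished element is the pair $(K_0,[1])$ of the
algebra of a finite component that is not a circle \cite[Lemma~3.7]{mm}. By the
Kirchberg-Phillips theorem \cite{phi} we may therefore identify $Q$ with
$C^*(C')$ for such a graph $C'$. If $C$ has no exit vertices, then
$B = C^*(C) \oplus D$, and we take $e = q_c$ and $F' = C' \sqcup H$. Otherwise
let $W$ and $N$ be as in Lemma~\ref{lem-absorb} and put $J := \K(N)$. That lemma
gives an extension
$$
\tau : \quad 0 \longrightarrow J \longrightarrow q_cBq_c \longrightarrow Q
\longrightarrow 0 .
$$

We first describe the class of $\tau$. Let $C'$ have $n$ vertices and vertex
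matrix $A'$, and let $\T$ be its Toeplitz algebra \cite{fr}, with generators
$\{S_f,P_v\}$. The kernel $\T_0$ of $\T \to Q$ is a direct sum of $n$ copies of
the compact operators, with minimal projections
$\delta_v := P_v - \sum_{s(f)=v}S_fS_f^*$. The inclusion of the span of the
$P_v$ into $\T$ is a $KK$-equivalence \cite[Theorem~4.4]{pim}. Evaluating on the
$[P_v]$ and the $[\delta_v]$, we find that the exact sequence
$KK(\T,J) \to KK(\T_0,J) \to KK^1(Q,J) \to KK^1(\T,J)$ takes the form
$$
K_0(J)^n \xrightarrow{\ 1-A'\ } K_0(J)^n \xrightarrow{\ \partial\ } KK^1(Q,J)
\longrightarrow K_1(J)^n .
$$
Here $\partial$ is the Kasparov product with the class of the Toeplitz
extension. Up to sign, the last map sends $[\tau]$ to the values of the
exponential map of $\tau$ on the vertex projections of $C'$. This exponential
map is zero. Indeed, $K_0(C^*(C))$ is generated by the classes of the $q_v$ with
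$v \in C$, and these projections lift to the ideal $\gen{q_c}$, in which
$q_cBq_c$ is a full corner. Hence $[\tau] = \partial(x)$ for some
$x \in K_0(J)^n$.

Next we make $x$ positive. We have $K_0(J) = K_0(q_WDq_W)$, and
$\omega := [q_W]$ is an order unit for this group. The matrix $A'$ is
irreducible and is not a permutation matrix, so its spectral radius exceeds $1$.
Approximating the Perron eigenvector by a rational vector gives $z \in \Z^n$
such that all entries of $(A'-1)z$ are positive. Adding a large multiple of
$(A'-1)z\omega$ to $x$ does not change $\partial(x)$. We may thus assume that
$x_v = \omega + [d_v]$ for projections $d_v \in M_\infty(q_WDq_W)$. By (F2),
each $d_v$ is equivalent over $D$ to a direct sum of projections $q_w$ with
$w \in H$, and these $q_w$ all lie in the ideal of $D$ generated by $q_W$. Form
$F'$ from $C' \sqcup H$ by drawing one edge from $v \in C'$ to each vertex of
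$W$, and one further edge from $v$ to $w$ for each summand $q_w$ of $d_v$.

Put $B' := C^*(F')$ and $p' := q_{C'}$. Lemma~\ref{lem-absorb} applies to $F'$
with the same $D$, $W$, and $N$, and gives an extension
$$
\tau' : \quad 0 \longrightarrow J \longrightarrow p'B'p' \longrightarrow Q
\longrightarrow 0 .
$$
The generators of $B'$ that belong to $C'$ define a homomorphism
$\T \to p'B'p'$ inducing the identity on $Q$. It sends $\delta_v$ to the
projection onto $\bigoplus_f t_fD$, where $f$ runs over the edges from $v$ into
$H$. The class of this projection in $K_0(J)$ is $x_v$. By naturality,
$[\tau'] = \partial(x) = [\tau]$.

Let $\E$ and $\E'$ be the absorbing extensions that Lemma~\ref{lem-absorb}(b)
attaches to $\tau$ and $\tau'$. They have the same class, so there is a unitary
$U$ on $N \oplus N$ with $U\E'U^* = \E$. The projection $q_c$ is full in $\E$.
It is also properly infinite, because $c$ is the base point of two distinct
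simple loops. Hence there is $V \in \E$ with $V^*V = Up'U^*$ and
$e := VV^* \leq q_c$. Note that $e \in q_c\E q_c = q_cBq_c$. The operator $VU$
restricts to a unitary of Hilbert $D$-modules from $p'B'q_H$ onto $eBq_H$, and
it conjugates $p'B'p' = p'\E'p'$ onto $e\E e = eBe$. Together with the identity
map of $D$, these give an isomorphism
$$
B' = \begin{pmatrix} p'B'p' & p'B'q_H \\ q_HB'p' & D \end{pmatrix}
\longrightarrow
\begin{pmatrix} eBe & eBq_H \\ q_HBe & D \end{pmatrix} = (e+q_H)B(e+q_H).
$$
Finally, $e \notin I$ and $B/I$ is simple, so $e+q_H$ is full.
\end{proof}

\begin{lem}
\label{lem-surgery}
Let $F$ be a regular graph, let $C$ be a replaceable component of $F$, and let
$G \subseteq C$ be finite. Then there is a regular graph $F^\sharp$ with vertex
set $F^0 \sqcup C'$, where $C'$ is finite, and an identification
$C^*(F) = q_{F^0}C^*(F^\sharp)q_{F^0}$ such that:
\begin{itemize}
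\item[(a)] the vertices of $F$ keep their projections, and those outside
$C \setminus G$ emit the same edges as before, with the same partial isometries;
\item[(b)] every edge of $F^\sharp$ that starts in $C \cup C'$ ends in $C'$ or
at a descendant of $C$ in $F$;
\item[(c)] only finitely many vertices of $C \cup C'$ lie on loops of
$F^\sharp$.
\end{itemize}
\end{lem}

\begin{proof}
Put $C_1 := C \setminus G$, and let $H$ be the set of descendants of $C$ that
are not in $C_1$. We begin by rerouting the paths that pass through $G$. For
$g \in G$ let $R_g$ be the set of paths $\mu$ from $g$ such that every edge of
$\mu$ has its source in $G$, $|\mu| \leq |G|$, and either $r(\mu) \notin G$ or
$|\mu| = |G|$. Then $q_g = \sum_{\mu \in R_g}t_\mu t_\mu^*$. Moreover, every
edge leaving $G$ that can be reached from $g$ inside $G$ is the last edge of
some $\mu \in R_g$.

Define a graph $F_1$ with vertex set $C_1 \sqcup H$ as follows. The vertices of
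$G$ are sinks, and those of $H \setminus G$ emit the same edges as in $F$. An
edge $f$ of $F$ with $s(f) \in C_1$ is kept if $r(f) \notin G$. Otherwise it is
replaced by the paths $f\mu$ with $\mu \in R_{r(f)}$, each regarded as one edge.
In $F_1$ the set $H$ is hereditary, and $C_1$ is a component because every
passage through $G$ can be made along a new edge. For the same reason, the exit
vertices of $C_1$ in $F_1$ are those of $C$ in $F$, together with a subset of
$G$.

We claim that $C_1$ is replaceable in $F_1$. The condition on exit vertices
holds because $G$ is finite and $C^*(H \setminus G)$ is a corner of both graph
algebras. The vertex matrix of $C_1$ is obtained from that of $C$ by deleting
the rows and columns indexed by $G$ and changing finitely many columns. Thus
$A_{C_1}^t - 1$ is obtained from $A_C^t - 1$ by compressing to a summand of
finite corank and adding a map with finitely generated image. Both operations
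preserve the property of having finitely generated kernel and cokernel of equal
rank. By (F4), $C^*(C_1)$ is balanced.

The elements $q_v$, $t_f$, and $t_{f\mu}$ form a Cuntz-Krieger $F_1$-family in
$B := C^*(F)$. It is faithful by (F3), since a loop of $F_1$ without exits lies
in $H \setminus G$. So we may regard $B_1 := C^*(F_1)$ as a subalgebra of $B$.
By the \emph{remaining generators} we mean the vertices outside $C_1 \cup H$,
the edges that they emit, and the edges that $G$ emits in $F$. Since
$t_f = \sum_\mu t_{f\mu}t_\mu^*$ for each replaced edge $f$, the algebra $B$ is
generated by $B_1$ and the remaining generators.

Apply Lemma~\ref{lem-top} to $F_1$ to obtain $C'$, $F_1'$, and $e \in B_1$. Let
$$
B_1^\sharp := \begin{pmatrix} B_1 & B_1e \\ eB_1 & eB_1e \end{pmatrix}
\ \subseteq \
B^\sharp := \begin{pmatrix} B & Be \\ eB & eBe \end{pmatrix},
$$
and identify $B_1$ and $B$ with the upper left corners. The corner of
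$B_1^\sharp$ cut down by $q_H \oplus e$ is full, and it is isomorphic to
$C^*(F_1')$ by an isomorphism that fixes $C^*(H)$. The complementary projection
is $\sum_{v \in C_1}q_v$. By Lemma~\ref{lem-sources}, $B_1^\sharp$ is the
algebra of a graph with vertex set $C_1 \sqcup C' \sqcup H$, in which the
vertices of $C_1$ receive no edges and emit edges into $C' \cup H$. Each
$v \in C_1$ emits at least one edge into $C'$, because $q_v$ is not in the ideal
generated by $q_H$. Let $F^\sharp$ be this graph with the remaining generators
added.

The graph $F^\sharp$ is regular, and we have a Cuntz-Krieger $F^\sharp$-family
in $B^\sharp$. The algebra it generates contains $B_1^\sharp$ and $B$, so it is
all of $B^\sharp$. A loop without exits cannot meet $C_1 \cup C'$, since every
vertex there is an ancestor of $C'$, which is not a circle. Such a loop is
therefore a loop without exits in $F$, with the same partial isometry. By (F3),
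$B^\sharp = C^*(F^\sharp)$. Statements (a) and (b) are clear from the
construction. They imply that a loop meeting $C \cup C'$ stays in $C \cup C'$. A
vertex of $C_1$ on such a loop must receive an edge from $G$, and this gives
(c).
\end{proof}

\begin{prop}
\label{prop-replace}
Let $F$ be a regular graph and let $\mathcal{C}$ be a set of replaceable
components of $F$. Then there is a regular graph $F_\infty$ with
$F^0 \subseteq F_\infty^0$, and an identification
$C^*(F) = q_{F^0}C^*(F_\infty)q_{F^0}$ preserving the vertex projections of $F$,
such that every infinite component of $F_\infty$ is a component of $F$ that does
not belong to $\mathcal{C}$.
\end{prop}

\begin{proof}
List $\mathcal{C}$ as $C_1,C_2,\ldots$ and put $F_0 := F$. We obtain $F_j$ by
applying Lemma~\ref{lem-surgery} to the component $C_j$ of $F_{j-1}$ and to a
finite set $G_j \subseteq C_j$ specified below. Let $C_j'$ be the set of new
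vertices. Let $\pi$ be the identity on $F^0$, and let it send $C_j'$ to a fixed
vertex of $C_j$. By induction, parts (a) and (b) of the lemma show that
\begin{equation}
\label{eq-order}
\pi(s(f)) \geq \pi(r(f)) \text{ in $F$, for every edge $f$ of $F_j$.}
\end{equation}
Hence each component of $F$ other than $C_1,\ldots,C_j$ is still a component of
$F_j$, and it emits the same edges. In particular $C_{j+1}$ is replaceable in
$F_j$, so the construction can continue. If $\mathcal{C}$ is finite, we stop
after the last step, and the choice of the $G_j$ does not matter.

Otherwise we choose the $G_j$ as follows. Put $G_1 := \emptyset$, and fix a
dense sequence in each $C^*(F_j)$ as it is constructed. Having built $F_j$,
choose a finite set $S_j$ of its edges such that the first $j$ terms of each of
the sequences for $F_0,\ldots,F_j$ lie within $1/j$ of
$C^*(\{t_f \,|\, f \in S_j\})$. Let $G_{j+1}$ be the set of vertices of
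$C_{j+1}$ that emit an edge of $S_1 \cup \cdots \cup S_j$. Then no edge of $S_j$
is removed at any later stage.

The set of edges emitted by a vertex changes at most once. Let $F_\infty$ have
vertex set $\bigcup_j F_j^0$, with each vertex emitting its final set of edges.
This is a regular graph, and we have a Cuntz-Krieger $F_\infty$-family in the
direct limit of the $C^*(F_j)$. It generates the limit because it contains all
the $S_j$. It is faithful by (F3), because a loop without exits in $F_\infty$ is
a loop without exits in $F_j$ for large $j$. So the limit is $C^*(F_\infty)$,
and its corner by $q_{F^0}$ is $C^*(F)$.

In either case, \eqref{eq-order} shows that $\pi$ maps each component of
$F_\infty$ into a single component $C$ of $F$. If $C = C_j$, then the component
of $F_\infty$ is finite by Lemma~\ref{lem-surgery}(c). If
$C \notin \mathcal{C}$, then it equals $C$.
\end{proof}

%------------------------------------------------------------------------
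\section{The $C^*$-algebras of regular graphs}
\label{sec-main}
%------------------------------------------------------------------------

\begin{defn}
An ideal $I$ of a $C^*$-algebra $A$ is \emph{co-unital} if it is proper, it is
generated by projections, and $A/I$ is unital. We consider the following
conditions on such an ideal:
\begin{itemize}
\item[(A)] $A/I$ is a Cuntz-Krieger algebra, that is, the algebra of a finite
regular graph;
\item[(A$'$)] $A/I$ is balanced and has only finitely many ideals generated by
projections;
\item[(B)] for every projection $p \in A$, the ideal $I \cap \gen{p}$ is
generated by finitely many projections.
\end{itemize}
\end{defn}

Let $F$ be a regular graph, let $B := C^*(F)$, and let $u = (u_1,u_2,\ldots)$ be
a finite or infinite sequence of vertices, with repetitions allowed. Define
$$
A(F,u) := \K\Big(\bigoplus_i q_{u_i}B\Big)
= \overline{\operatorname{span}} \, \{ q_{u_i}bq_{u_j} \otimes e_{ij} \,|\,
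b \in B \}.
$$
This algebra is unchanged if $B$ is replaced by a corner containing all the
$q_{u_i}$. By (F1) we may therefore discard the vertices that are not
descendants of any $u_i$. When there are no such vertices we say that $(F,u)$ is
\emph{reduced}.

If $(F,u)$ is reduced, then $A := A(F,u)$ is Morita equivalent to $B$. The ideal
$A_K$ corresponding to $I_K$ is generated by the projections
$t_\mu t_\mu^* \otimes e_{ii}$ with $s(\mu) = u_i$ and $r(\mu) \in K$, and by
(F2) every ideal of $A$ generated by projections has this form. A proper ideal
$A_K$ is co-unital exactly when $u_i \in K$ for all but finitely many $i$. We
put
$$
H_n := \{ v \in F^0 \,|\, u_i \geq v \text{ for some } i>n \}, \qquad
D_n := F^0 \setminus H_n, \qquad H_\infty := \bigcap_n H_n .
$$
The sets $H_n$ are hereditary and decreasing, and $D_0 = \emptyset$. A vertex
$v$ lies in $H_\infty$ if and only if $u_i \geq v$ for infinitely many $i$.

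\begin{lem}
\label{lem-present}
Let $A$ be a separable $C^*$-algebra that has an approximate unit of projections
and is Morita equivalent to a graph algebra. Then $A \cong A(F,u)$ for some
reduced pair $(F,u)$.
\end{lem}

\begin{proof}
By \cite[Theorem~2.11]{dt} we have $A \cong \K(M)$ for a Hilbert module $M$ over
$B = C^*(F)$, where $F$ is regular. Since $A$ is separable, it has an increasing
approximate unit of projections $0 = p_0 \leq p_1 \leq \cdots$. Then
$M = \bigoplus_n (p_n - p_{n-1})M$. The identity operator of each summand is
compact, so the summand has the form $dB^m$ for a projection $d \in M_m(B)$. By
(F2) it is a finite direct sum of modules $q_vB$.
\end{proof}

\begin{lem}
\label{lem-structure}
Let $(F,u)$ be reduced, and suppose that every co-unital ideal of $A(F,u)$
satisfies \textup{(A$'$)}. Then for each $n$:
\begin{itemize}
\item[(a)] $D_n$ contains only finitely many components, and $C^*(C)$ is
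balanced for each such component $C$;
\item[(b)] if all of these components are finite, then $D_n$ is finite.
\end{itemize}
\end{lem}

\begin{proof}
Apply (A$'$) to the ideals $A_K$, where $K$ is a saturated hereditary set
containing $H_n$. We find that there are only finitely many such $K$, and that
each $C^*(F \setminus K)$ is balanced. Hence every gauge-invariant ideal of
$C^*(F \setminus K)$ is balanced as well.

For a component $C \subseteq D_n$, let $K_C$ be the set of vertices that are not
ancestors of $C$. This is a saturated hereditary set containing $H_n$, and it
determines $C$. Since $C$ is hereditary in $F \setminus K_C$, the algebra
$C^*(C)$ is Morita equivalent to a gauge-invariant ideal of
$C^*(F \setminus K_C)$. This proves (a).

We claim that every infinite path in $D_n$ meets a component. Suppose that
$x_1,x_2,\ldots$ are the vertices of one that does not, and let $K$ be the set
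of vertices that are not ancestors of any $x_l$. Again $K$ is saturated and
hereditary and contains $H_n$. Each of the finitely many components of
$F \setminus K$ consists of ancestors of some $x_l$. It then contains no
descendant of $x_j$ for $j \geq l$, because $x_j$ is not on a loop. So for large
$j$ the descendants of $x_j$ in $F \setminus K$ form a graph without loops, and
$q_{x_j}$ generates a nonzero AF ideal of $C^*(F \setminus K)$. Such an algebra
has $K_1 = 0$ and a nonzero torsion-free $K_0$-group, so it is not balanced.
This contradiction proves the claim.

Every vertex of $D_n$ is the range of a path in $D_n$ that starts at one of
$u_1,\ldots,u_n$ or in a component, and that meets no component after its first
vertex. Under the hypothesis of (b) there are finitely many possible starting
vertices. By the claim and K\"onig's lemma there are finitely many such paths.
\end{proof}

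\begin{prop}
\label{prop-fit}
Let $(F,u)$ be reduced, and suppose that every $D_n$ is finite. Then $A(F,u)$ is
isomorphic to the $C^*$-algebra of a regular graph.
\end{prop}

\begin{proof}
Choose $0 = n_0 < n_1 < \cdots$ so that every edge starting in $D_{n_k}$ ends in
$D_{n_{k+1}} \cup H_\infty$. Put $X_k := D_{n_{k+1}} \setminus D_{n_k}$. Edges
starting in $X_k$ end in $X_k \cup X_{k+1} \cup H_\infty$. Each vertex of $X_k$
can be reached inside $X_k$ from some $u_i$ with $n_k < i \leq n_{k+1}$. Let
$Y_k$ be the set of vertices of $X_{k+1}$ that receive an edge from $X_k$. Let
$Z_k$ consist of one vertex from each circle in $X_k$, together with all the
vertices of the other components in $X_k$. Set
$$
T := H_\infty \cup \bigcup_k (Y_k \cup Z_k).
$$

We first contract $F$ onto $T$. An infinite path avoiding $T$ would stay in a
single finite set $X_k$, and so would contain a loop avoiding $Z_k$. Thus every
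infinite path meets $T$. For $v \in F^0$, let $R_v$ be the set of paths of
positive length from $v$ to $T$ that have no intermediate vertex in $T$. By
K\"onig's lemma $R_v$ is finite, and
$q_v = \sum_{\mu \in R_v}t_\mu t_\mu^*$. In particular $q_T$ is full. Let $F_T$
be the regular graph with vertex set $T$ and edge set $\bigcup_{v \in T}R_v$.
The elements $q_v$ and $t_\mu$ form a Cuntz-Krieger $F_T$-family. It generates
$q_TBq_T$, because
$t_\alpha t_\beta^* = \sum_{\mu \in R_{r(\alpha)}}t_{\alpha\mu}t_{\beta\mu}^*$.
It is faithful by (F3), because a loop without exits in $F_T$ comes from one in
$F$. Hence $q_TBq_T = C^*(F_T)$.

Next we show that for every $k$,
\begin{equation}
\label{eq-fit}
\bigoplus_{y \in Y_k \cup Z_k} q_y \ \precsim \
\bigoplus_{n_k < i \leq n_{k+1}} q_{u_i}.
\end{equation}
Call a path \emph{admissible} if all of its edges start in $X_k$. Preorder
$Y_k \cup Z_k$ by writing $y \succeq y'$ if there is an admissible path from $y$
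to $y'$, and let $S$ contain one vertex from each maximal class. For $y \in S$
choose an admissible path $\mu_y$ to $y$ from some $u_i$ with
$n_k < i \leq n_{k+1}$. None of these paths extends another, so the projections
$t_{\mu_y}t_{\mu_y}^*$ are orthogonal. This proves \eqref{eq-fit} with $S$ in
place of $Y_k \cup Z_k$.

Now let $y' \in (Y_k \cup Z_k) \setminus S$, and choose $y \in S$ with
$y \succeq y'$. Then $y \in X_k$, so $y \in Z_k$. We claim that there are a loop
$\alpha$ based at $y$ and a path $\beta$ from $y$ to $y'$, neither of which
extends the other. If $y'$ is outside the component of $y$, take any $\beta$ and
any longer $\alpha$. If $y'$ is inside it, then the component is not a circle,
and we take two distinct simple loops $\alpha$ and $\alpha'$ based at $y$ and
let $\beta$ extend $\alpha'$. It follows that
$q_y \oplus q_{y'} \precsim q_y$. Applying this to each $y'$ in turn gives
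\eqref{eq-fit}.

Let $M := \bigoplus_i q_{u_i}B$. Choose pairwise disjoint infinite sets of
indices, one for each $v \in H_\infty$, such that $u_i \geq v$ for all $i$ in
the set belonging to $v$. This shows that
$\bigoplus_{v \in H_\infty}(q_vB)^\infty$ is a direct summand of $M$, and hence
that $M \cong M \oplus \bigoplus_{v \in H_\infty}q_vB$. Decomposing the copy of
$M$ on the right by \eqref{eq-fit}, we obtain
$$
M \cong q_TB \oplus \bigoplus_j M_j ,
$$
where the $M_j$ are countably many modules whose identity operators are compact.
Thus $A(F,u) = \K(M)$ contains $C^*(F_T)$ as a full corner, and the
complementary projection is a strict sum of orthogonal projections in $\K(M)$.
Lemma~\ref{lem-sources} completes the proof.
\end{proof}

\begin{thm}
\label{thm-main}
Let $A$ be a separable $C^*$-algebra that is Morita equivalent to a graph
algebra. The following are equivalent:
\begin{itemize}
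\item[(1)] $A$ is isomorphic to the $C^*$-algebra of a row-finite graph with no
sinks;
\item[(2)] $A$ has an approximate unit of projections, and every co-unital ideal
of $A$ satisfies \textup{(A)} and \textup{(B)};
\item[(3)] $A$ has an approximate unit of projections, and every co-unital ideal
of $A$ satisfies \textup{(A$'$)} and \textup{(B)}.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $A = C^*(F)$ with $F$ regular. The finite sums of vertex
projections form an approximate unit. A co-unital ideal has the form $I_K$,
where $F \setminus K$ is finite, and this graph is regular because $K$ is
saturated. So (A) holds. By (F2), the ideal $I_K \cap \gen{p}$ is a finite sum
of ideals $I_K \cap \gen{q_w}$. Only finitely many edges enter $K$, so
\eqref{eq-meet} shows that each of these is generated by finitely many vertex
projections. Thus (1) implies (2). By (F1) and (F4), (2) implies (3).

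Assume (3), and use Lemma~\ref{lem-present} to write $A = A(F,u)$ with $(F,u)$
reduced. Let $\mathcal{C}$ be the set of infinite components of $F$ that are not
contained in $H_\infty$. We check that each $C \in \mathcal{C}$ is replaceable.
It lies in some $D_n$, so $C^*(C)$ is balanced by
Lemma~\ref{lem-structure}(a). Let $K$ be the set of vertices that are not
ancestors of $C$, so that $A_K$ is co-unital. Fix $c \in C$ and a path $\mu$
from some $u_i$ to $c$, and put $p := t_\mu t_\mu^* \otimes e_{ii} \in A$. The
ideal $A_K \cap \gen{p}$ of $A$ corresponds to $I_K \cap \gen{q_c}$, which by
\eqref{eq-meet} is generated by the projections of the exit vertices of $C$. A
projection in the closure of an increasing union of ideals belongs to one of
them. Hence (B) implies that finitely many exit vertices already generate this
ideal, as required.

Let $F_\infty$ be the graph given by Proposition~\ref{prop-replace}. Then
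$A = A(F_\infty,u)$. Discarding vertices, we obtain a reduced pair $(F',u)$ with
$A = A(F',u)$. An infinite component $C$ of $F'$ is a component of $F$ that does
not belong to $\mathcal{C}$. So in $F$ it can be reached from $u_i$ for
infinitely many $i$, and by \eqref{eq-reach} the same is true in $F'$. Therefore
the sets $D_n$ belonging to $(F',u)$ contain only finite components. By
Lemma~\ref{lem-structure}(b) they are finite, and Proposition~\ref{prop-fit}
gives (1).
\end{proof}

Ultragraph algebras and Exel-Laca algebras have approximate units of projections
and are Morita equivalent to graph algebras \cite{kmst}. Theorem~\ref{thm-main}
thus decides which of them are algebras of regular graphs. In the following two
situations the criterion becomes simpler.

\begin{cor}
\label{cor-noquotient}
Let $A$ be a separable $C^*$-algebra that has an approximate unit of projections
and is Morita equivalent to a graph algebra. If $A$ has no nonzero unital
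quotient, then $A$ is isomorphic to the $C^*$-algebra of a regular graph.
\end{cor}

\begin{proof}
There are no co-unital ideals.
\end{proof}

\begin{cor}
\label{cor-finite}
Let $A$ be a separable $C^*$-algebra that has an approximate unit of projections
and is Morita equivalent to a graph algebra with finitely many gauge-invariant
ideals. Then $A$ is isomorphic to the $C^*$-algebra of a regular graph if and
only if $A/I$ is balanced for every co-unital ideal $I$.
\end{cor}

\begin{proof}
Write $A = A(F,u)$ with $(F,u)$ reduced. The gauge-invariant ideals of a graph
algebra are those generated by projections, and by (F2) such ideals correspond
under Morita equivalence. So $F$ has only finitely many saturated hereditary
sets. Each ideal $I \cap \gen{p}$ in (B) is one of the finitely many ideals
$A_K$, and is therefore generated by finitely many projections. The finiteness
part of (A$'$) holds for the same reason.
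\end{proof}

\begin{rem}
Every AF-algebra is Morita equivalent to a graph algebra \cite{dri}, its ideals
are generated by projections, and its nonzero quotients are not balanced. So for
AF-algebras Theorem~\ref{thm-main} reduces to the theorem of \cite{kst}. For a
unital algebra that is Morita equivalent to a Cuntz-Krieger algebra,
Corollary~\ref{cor-finite} recovers the permanence result of \cite{ar}.
\end{rem}

\begin{ex}
\label{ex-B}
Condition (B) cannot be omitted. Let
$S := \left(\begin{smallmatrix} 1 & 1 \\ 1 & 2 \end{smallmatrix}\right)$, and
consider the infinite matrices
$$
T_1 := S \oplus S \oplus \cdots, \qquad
T_2 := (1) \oplus S \oplus S \oplus \cdots .
$$
Let $C$ be the graph on $\{1,2,\ldots\}$ with vertex matrix $1 + T_1T_2$. It is
row-finite and strongly connected. Since $T_1T_2$ is invertible over $\Z$, we
have $K_*(C^*(C)) = 0$. Form $F$ by adding, for each $n$, a vertex $w_n$ that
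emits two edges to itself and receives one edge from $n$. Let $u$ list the
vertex $1$ once and each $w_n$ infinitely often, and put $A := A(F,u)$.

The only co-unital ideal of $A$ is $I := A_K$, where $K = \{w_1,w_2,\ldots\}$.
The quotient is a unital UCT Kirchberg algebra with zero $K$-theory, so it is
$\mathcal{O}_2$, and (A) holds. But $A$ contains the full projection
$q_1 \otimes e_{11}$, and $I$ is a direct sum of infinitely many nonzero ideals.
Thus (B) fails, and $A$ is not the algebra of a regular graph.
\end{ex}

%------------------------------------------------------------------------
\section{Concluding Remarks}
\label{sec-conc}
%------------------------------------------------------------------------

When condition (1) of Theorem~\ref{thm-graph} fails, it does not help to allow
graphs of higher rank. Let $\Lambda$ be a row-finite $k$-graph with no sources.
A co-unital ideal of $C^*(\Lambda)$ is gauge-invariant, so the quotient is the
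algebra of a row-finite $k$-graph $\Gamma$ with no sources and finitely many
vertices \cite[Theorem~5.2]{rsy}. The spectral sequence of \cite{evans} computes
its $K$-theory from a complex whose $j$th term is free abelian of rank
$\binom{k}{j}|\Gamma^0|$, and hence $\chi(C^*(\Gamma)) = 0$. On the other hand,
the proof of Theorem~\ref{thm-graph} produces a co-unital ideal $I$ of $C^*(E)$
with $\chi(C^*(E)/I) > 0$. So $C^*(E)$ is not isomorphic to $C^*(\Lambda)$.

Our two theorems give isomorphisms of different kinds. The isometry $U$ of
Lemma~\ref{lem-shift} is explicit, and each $Uq_v$ and $q_vU$ is an integer
combination of elements $t_\mu t_\nu^*$. The same formula therefore makes sense
for Leavitt path algebras. Combined with the algebraic desingularization of
\cite{aap}, it shows that condition (1) of Theorem~\ref{thm-graph} implies
$L_k(E) \cong L_k(F)$ for every field $k$. The isomorphism in
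Theorem~\ref{thm-main}, by contrast, relies on the Kirchberg-Phillips theorem
and on absorption of extensions whenever a component has to be replaced. We make
no claim that it preserves a diagonal or that it has an algebraic counterpart.

%------------------------------------------------------------------------
\end{document}
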